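\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Countably additive states]{Countably additive states:\\ a short proof of sequential continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blecher and Labuschagne recently showed that, for states on an arbitrary
von Neumann algebra, countable additivity on projections, sequential
normality and sequential weak$^*$ continuity coincide. We give a short
elementary proof. The given state is absolutely continuous with respect
to an explicit average of vector states, and a Hahn decomposition
transfers continuity from the average to the state. No disintegration
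theorem, quotient algebra or reduction to the $\sigma$-finite case is
needed. As by-products, every countably additive state is an integral of
normal states, and the continuity assertion holds for bounded
functionals which are not positive.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:intro}

Throughout, $M$ is a von Neumann algebra, and `weak$^*$' refers to the
duality with its predual $M_*$. We call a bounded linear functional
$\varphi$ on $M$ \emph{countably additive} if
\[
 \varphi\Bigl(\sum_{n=1}^\infty p_n\Bigr)=\sum_{n=1}^\infty\varphi(p_n)
\]
whenever $p_1,p_2,\ldots$ are pairwise orthogonal projections in $M$.
A state is \emph{sequentially normal} if it preserves the suprema of
bounded increasing sequences in $M_+$.

When $M$ is $\sigma$-finite, its countably additive states are just its
normal states. For larger algebras, whether the two classes agree is a
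matter of set theory. Indeed, Blecher and Weaver showed that
$B(\ell^2(\kappa))$ has a singular countably additive state exactly when
the cardinal $\kappa$ is Ulam real-valued measurable
\cite[Theorem~3.1]{BW}. The following theorem of Blecher and Labuschagne
\cite[Theorem~1.1]{BL} says that sequences can never detect the
difference. Our purpose is to give a simpler proof of it.

\begin{theorem}[Sequential continuity]\label{thm:main}
Let $M$ be any von Neumann algebra and $\varphi$ a state on $M$. Each of
the following conditions implies the others.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is countably additive.
\item $\varphi$ is sequentially normal.
\item $\varphi(a_n)\to\varphi(a)$ for every sequence $(a_n)$ in $M$ with
weak$^*$ limit $a$.
\end{enumerate}
One may also replace the weak$^*$ topology in \textup{(iii)} by the weak
or the strong operator topology of any faithful normal representation
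of $M$.
\end{theorem}

Only (i)$\Rightarrow$(iii) requires work, and we prove it in two steps.
First we write down an average $\theta$ of vector states such that
$\varphi$ vanishes on every $\theta$-null projection. By dominated
convergence, $\theta$ satisfies (iii). Then we split the identity, up to
a $\varphi$-null projection, into projections $e_1,e_2,\ldots$ with
$\varphi\le k\theta$ on the corner $e_kMe_k$. The Cauchy--Schwarz
inequality now carries (iii) from $\theta$ to $\varphi$.

The case of pure states is in \cite[Theorem~4.6]{BW}. The only earlier
proof of the general case known to us is the one in \cite{BL}, which its
authors describe as the shortest of several that they found. It passes
to the algebra generated by the given sequence, decomposes this as a
product of $\sigma$-finite algebras, and disintegrates $\varphi$ over
the product. For the disintegration, one shows that a quotient of the
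product is monotone complete, deduces from an abstract characterization
that it is a von Neumann algebra, identifies its predual, and proves
that $\varphi$ induces a normal state on it \cite[Sections~3--5]{BL}.
None of these steps occurs below. Nor do we use the classical theorem
that completely additive states are normal, although we borrow the
method of its proof. Applications of Theorem~\ref{thm:main} may be found
in \cite{BL,B2}. Haagerup's problem on weights, treated in the appendix
to \cite{BL} and in \cite{BC}, is a separate question which we do not
discuss.

Section~\ref{sec:prelim} lists the elementary facts that we need.
Section~\ref{sec:control} constructs $\theta$ and the projections $e_k$,
and Section~\ref{sec:proof} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:further} contains two
by-products, and Section~\ref{sec:concl} some closing comments.

\section{Operator-algebraic preliminaries}\label{sec:prelim}

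We regard $M$ as a von Neumann algebra on a Hilbert space $H$. Three
textbook facts will be used (see e.g.\ \cite{KR,Sakai}).

\begin{enumerate}[label=(\alph*)]
\item Each unit vector $\xi\in H$ has a \emph{support} in $M$, namely
the least projection $p\in M$ with $p\xi=\xi$. Thus $qp=0$ for every
projection $q\in M$ with $q\xi=0$.
\item By the spectral theorem, every positive element of a von Neumann
algebra is a norm limit of nonnegative linear combinations of
projections in that algebra.
\item Multiplication in $M$ is separately weak$^*$ continuous. Sequences
which converge in the weak$^*$ or the weak operator topology are
bounded, and these two topologies agree on bounded sets. A bounded
increasing sequence in $M_+$ converges strongly to its supremum.
\end{enumerate}

We use the Cauchy--Schwarz inequality for a state $\varphi$ in the form
$|\varphi(y)|^2\le\varphi(y^*y)$. The GNS Hilbert space of a state
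$\theta$ is denoted by $H_\theta$, and the image of $x\in M$ in it by
$[x]$. These vectors are dense, and
$\langle[x],[y]\rangle=\theta(y^*x)$.

\section{Domination by an average of vector states}\label{sec:control}

\paragraph{Relation to earlier work.}
The idea of reading off from $\varphi$ a measure on a full power set,
and then applying dominated convergence to an integral of normal states,
is taken from \cite{BL}. There the measure comes from central
projections, and our $\theta$ is a noncentral version of the auxiliary
state $\Theta$ in \cite[Lemma~4.1]{BL}. On $B(\ell^2(\kappa))$, such
averages already appear in the proof of \cite[Theorem~3.1]{BW}, where
they provide examples of singular states; see also \cite[Section~7]{BW}.
The maximality argument in Lemma~\ref{lem:hahn}, and its combination
with Cauchy--Schwarz, come from the classical proof that normal states
are weak$^*$ continuous; see \cite{Dix} and
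\cite[Theorem~1.13.2]{Sakai}. Our observation is that this classical
argument can be run with $\theta$ in place of a normal functional. It
needs only that $\theta$ controls the null projections of $\varphi$, and
for that, centrality is irrelevant.

\subsection{The average}

\begin{lemma}\label{lem:average}
For every countably additive state $\varphi$ on $M$ there is a
sequentially weak$^*$ continuous state $\theta$ on $M$ such that
$\varphi(q)=0$ for every projection $q$ with $\theta(q)=0$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a maximal family $(\xi_t)_{t\in I}$ of unit
vectors whose supports $p_t$ are pairwise orthogonal. Then
$\sum_tp_t=1$, since otherwise a unit vector in the range of
$1-\sum_tp_t$ could be added to the family. For $S\subseteq I$ put
\[
 p_S=\sum_{t\in S}p_t,\qquad \mu(S)=\varphi(p_S).
\]
As $\varphi$ is countably additive, $\mu$ is a probability measure
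defined on all subsets of $I$. In particular every scalar function on
$I$ is measurable, and we may define a state by
\[
 \theta(x)=\int_I\langle x\xi_t,\xi_t\rangle\,d\mu(t),\qquad x\in M.
\]
By (c) and the dominated convergence theorem, $\theta$ is sequentially
weak$^*$ continuous.

Let $q$ be a projection with $\theta(q)=0$. Then $S=\{t:q\xi_t=0\}$ has
measure one. By (a), $qp_t=0$ for all $t\in S$. Hence $q\le1-p_S$, and
$\varphi(q)\le1-\mu(S)=0$.
\end{proof}

\subsection{A Hahn decomposition}

In the commutative case, the projection $q_k$ in the next lemma may be
thought of as the set on which $d\varphi/d\theta>k$.

\begin{lemma}\label{lem:hahn}
Let $\varphi$ and $\theta$ be states on $M$, with $\theta$ countably
additive. There are projections $1=q_0\ge q_1\ge q_2\ge\cdots$ in $M$
such that, for each $k\ge1$ and with $e_k=q_{k-1}-q_k$,
\[
 \theta(q_k)\le1/k
 \qquad\text{and}\qquad
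 \varphi\le k\theta\ \text{ on }(e_kMe_k)_+.
\]
\end{lemma}

\begin{proof}
Given $q_{k-1}$, choose a maximal (possibly empty) orthogonal family
$(r_j)$ of projections satisfying $r_j\le q_{k-1}$ and
$\varphi(r_j)>k\theta(r_j)$. Put $q_k=\sum_jr_j$. The numbers
$\varphi(r_j)$ are strictly positive and their finite sums are at most
$1$. So the family is countable, and
\[
 k\theta(q_k)=\sum_jk\theta(r_j)\le\sum_j\varphi(r_j)\le1.
\]
By maximality, $\varphi(r)\le k\theta(r)$ for every projection
$r\le e_k$. By (b), this inequality extends to $(e_kMe_k)_+$.
\end{proof}

\section{Proof of sequential \texorpdfstring{weak$^*$}{weak*} continuity}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the easy implications, which follow from (c) in any
faithful normal representation. Condition (iii) gives sequential
continuity for the weak operator topology, hence for the strong operator
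topology, and the latter gives (ii). Applying (ii) to the partial sums
of $\sum_np_n$ gives (i).

Now assume (i), and take $\theta$ from Lemma~\ref{lem:average}. By the
previous paragraph $\theta$ is countably additive, so
Lemma~\ref{lem:hahn} provides projections $q_k$ and $e_k$. The
projection $q=\bigwedge_kq_k$ has $\theta(q)=0$, and therefore
$\varphi(q)=0$. Since $q_m=q+\sum_{k>m}e_k$, countable additivity yields
$\varphi(q_m)=\sum_{k>m}\varphi(e_k)\to0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:tail}
 \Bigl|\varphi(x)-\sum_{k=1}^m\varphi(xe_k)\Bigr|
 =|\varphi(xq_m)|\le\|x\|\,\varphi(q_m)^{1/2},\qquad x\in M.
\end{equation}
Also by Cauchy--Schwarz,
\[
 |\varphi(xe_k)|^2\le\varphi(e_kx^*xe_k)
 \le k\,\theta(e_kx^*xe_k)=k\,\|[xe_k]\|^2 .
\]
Thus $[xe_k]\mapsto\varphi(xe_k)$ is a well defined bounded linear
functional on a subspace of $H_\theta$. By the Riesz representation
theorem there is $\eta_k\in H_\theta$ with
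\begin{equation}\label{eq:riesz}
 \varphi(xe_k)=\langle[xe_k],\eta_k\rangle,\qquad x\in M.
\end{equation}

To prove (iii) we may suppose that $a_n\to0$ weak$^*$. Put
$C=\sup_n\|a_n\|<\infty$. For fixed $k$ the vectors $[a_ne_k]$ have norm
at most $C$, and the sequential continuity of $\theta$ gives
\[
 \langle[a_ne_k],[b]\rangle=\theta(b^*a_ne_k)\longrightarrow0,
 \qquad b\in M.
\]
So $[a_ne_k]\to0$ weakly in $H_\theta$, and $\varphi(a_ne_k)\to0$ by
\eqref{eq:riesz}. Now \eqref{eq:tail} shows that
\[
 \limsup_n|\varphi(a_n)|\le C\,\varphi(q_m)^{1/2}
\]
for every $m$. Letting $m\to\infty$ proves (iii).
\end{proof}

\section{Some further consequences}\label{sec:further}

The proof in \cite{BL} rests on an integral representation of countably
additive states on products of $\sigma$-finite algebras
\cite[Theorem~4.3]{BL}. Here an integral representation comes at the end
instead, and it holds on every von Neumann algebra.

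\begin{corollary}[Integral representation]\label{cor:integral}
A state $\varphi$ on $M$ is countably additive if and only if there are
a set $I$, a probability measure $\nu$ defined on all subsets of $I$,
and normal states $\psi_t$ on $M$ such that
\[
 \varphi(x)=\int_I\psi_t(x)\,d\nu(t),\qquad x\in M.
\]
\end{corollary}

\begin{proof}
Such an integral is countably additive by monotone convergence. For the
converse, keep the notation of Sections~\ref{sec:control}
and~\ref{sec:proof}. Let $K$ consist of all functions $\zeta:I\to H$
with $\int\|\zeta(t)\|^2\,d\mu<\infty$, modulo equality almost
everywhere. This is a Hilbert space by the usual Riesz--Fischer
argument. Let $\pi$ be the pointwise action of $M$ on $K$, and put
$R=\pi(M)''$. The map $[x]\mapsto(x\xi_t)_t$ extends to an isometry of
$H_\theta$ into $K$, so that \eqref{eq:riesz} reads
$\varphi(xe_k)=\langle\pi(x)[e_k],\eta_k\rangle$.

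By Kaplansky's density theorem, $\rho\mapsto\rho\circ\pi$ is an isometry
of $R_*$ into $M^*$. Its range is closed, and so contains $\varphi$ by
\eqref{eq:tail}. Write $\varphi=\rho\circ\pi$. Then
$\|\rho\|=1=\rho(1)$, so $\rho$ is a normal state on $R$. Every normal
state is a countable sum of positive vector functionals
\cite[Theorem~7.1.12]{KR}, say
$\rho=\sum_j\langle\,\cdot\,\zeta_j,\zeta_j\rangle$ with $\zeta_j\in K$.
The function $g(t)=\sum_j\|\zeta_j(t)\|^2$ has integral one. Put
$d\nu=g\,d\mu$, and define
\[
 \psi_t(x)=g(t)^{-1}\sum_j\langle x\zeta_j(t),\zeta_j(t)\rangle
 \qquad\text{if }0<g(t)<\infty.
\]
On the remaining $\nu$-null set let $\psi_t$ be any normal state.
Dominated convergence allows us to interchange the sum and the integral,
which gives the formula.
\end{proof}

One more use of the maximality argument removes positivity from the
continuity assertion (cf.\ \cite[Remark~5.2]{BL}).

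\begin{corollary}[Bounded functionals]\label{cor:bounded}
A functional $f\in M^*$ is countably additive if and only if it is
sequentially weak$^*$ continuous.
\end{corollary}

\begin{proof}
Let $E\subseteq M^*$ be the space of sequentially weak$^*$ continuous
functionals. By (c), its members are countably additive, and it is a
norm closed $M$-subbimodule of $M^*$. Its annihilator is therefore a
weak$^*$ closed ideal in $M^{**}$, so that $E=zM^*$ for a central
projection $z\in M^{**}$.

Let $f$ be countably additive. Taking real and imaginary parts, we may
assume that $f$ is hermitian. Then $h=f-zf$ is hermitian and countably
additive, and we must show that $h=0$. If not, then after a change of
sign $h(p)>0$ for some projection $p$. Choose a maximal orthogonal
family of projections $r_j\le p$ with $h(r_j)<0$. It is countable, since
$h$ is bounded. So $e=p-\sum_jr_j$ satisfies $h(e)\ge h(p)>0$, and $h$
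is positive on $eMe$ by maximality and (b). Theorem~\ref{thm:main},
applied to $eMe$, shows that the functional $x\mapsto h(exe)$ belongs to
$E=zM^*$. Since $z$ is central, it also belongs to $(1-z)M^*$. Hence it
is zero, contradicting $h(e)>0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The proof of (i)$\Rightarrow$(iii) uses the countable additivity of
$\varphi$ just twice: to see that $\mu$ is a measure, and to see that
$\varphi(q_m)\to0$. Moreover, in contrast to the decomposition in
\cite{BL}, the state $\theta$ and the projections $e_k$ are chosen
before any sequence is given. This is why the argument also yields a
single integral formula for $\varphi$ on all of $M$.

\begin{thebibliography}{9}

\bibitem{B2} D. P. Blecher,
\emph{Quantum integrals II: Dominated and almost uniform convergence},
preprint (2026), arXiv:2610.16499.

\bibitem{BC} D. P. Blecher and I. Choi,
\emph{A solution to Haagerup's problem: Normality of weights is
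commutatively determined}, preprint (2026), arXiv:2610.35774.

\bibitem{BL} D. P. Blecher and L. Labuschagne,
\emph{Quantum integrals (With an Appendix on the solution to Haagerup's
weight problem)}, preprint (2026), arXiv:2610.06771.

\bibitem{BW} D. P. Blecher and N. Weaver,
\emph{Quantum measurable cardinals},
J. Funct. Anal. \textbf{273} (2017), 1870--1890; arXiv:1607.08505.

\bibitem{Dix} J. Dixmier,
\emph{Formes lin\'eaires sur un anneau d'op\'erateurs},
Bull. Soc. Math. France \textbf{81} (1953), 9--39.

\bibitem{KR} R. V. Kadison and J. R. Ringrose,
\emph{Fundamentals of the theory of operator algebras}, Vols.~I and~II,
Academic Press, 1983 and 1986.

\bibitem{Sakai} S. Sakai,
\emph{$C^*$-algebras and $W^*$-algebras}, Springer-Verlag, 1971.

\end{thebibliography}

\end{document}
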